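\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_n}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\VV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1:} #2.}

\begin{document}

\title[Non-existence of Nash equilibria for a harvesting game]{Non-existence of Nash equilibria for a time-dependent harvesting game}
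\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fish harvesting game of Bressan and Shen in its time-dependent form. Coclite, Garavello and Spinolo proved that Nash equilibria exist when the fishing effort is small. We show that smallness cannot be removed. If open access exploits the whole domain and an explicit eigenvalue is negative, then the game has no Nash equilibrium, for any number $m\ge2$ of identical players, as soon as their total capacity is large. This happens already for the Fisher--KPP equation on an interval, with the initial stock at carrying capacity and a smooth, time-independent cost. For large $m$ and general data we identify a quadratic form, attached to a parabolic obstacle problem, which rules out equilibria when it is indefinite. When it is coercive and the initial stock does not exceed the break-even level, there is exactly one equilibrium. In a time-independent habitat the form is indefinite for every cost profile with negligible level sets, provided that fishing is cheap and the horizon is long. The results hold in dimensions one, two and three.
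\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence of Nash equilibria in the fish harvesting game introduced by Bressan and Shen~\cite{BS1}. We work with the time-dependent version of Coclite, Garavello and Spinolo~\cite{CGS}, and we drop the assumption that the fishing effort is small. We prove that equilibria then fail to exist in quite ordinary situations, for any number of players. We also find a criterion for their existence when the players are many.

We first recall the model. A stock of fish with density $\fhi$ lives in a bounded domain $\Omega\subset\R^d$ and is harvested by $m\geq 2$ companies. The effort of the $i$-th company is a nonnegative measure $\mu_i=\mu_{i,t}\,dt$, and
\begin{equation}\label{e:state}
\begin{cases}
\pt\fhi=\Delta\fhi+\fhi f(t,x,\fhi)-\fhi\mu,\qquad \mu=\mu_1+\dots+\mu_m, & \text{in } ]0,T[\times\Omega,\\
\pn\fhi=0 \ \text{ on }\partial\Omega,\qquad \fhi(0,\cdot)=\fhi_0 .
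\end{cases}
\end{equation}
The standard example is the logistic law $f=\alpha(h-\fhi)$. One unit of effort costs $c(t,x)$, so the $i$-th company maximizes
\begin{equation}\label{e:J}
J_i=\int_0^T\!\!\int(\fhi-c)\,d\mu_{i,t}\,dt
\end{equation}
subject to the capacity constraint
\begin{equation}\label{e:cap}
\int b(t,x)\,d\mu_{i,t}(x)\le V\qquad\text{for a.e. }t .
\end{equation}
The companies have the same $b$, $c$ and $V$. Strategies are pure and open-loop.

The steady one-dimensional game has an equilibrium when the effort is small~\cite{BS1}. Optimal strategies for a single company in several dimensions were constructed in~\cite{BCS,CG}. For the time-dependent one-dimensional game, \cite[Theorem 7.1]{CGS} gives an equilibrium within the class of strategies of small mass, provided that $h$ is constant and $\fhi_0$ is close to $h$. Mazari and Ruiz-Balet~\cite{MRB} obtained equilibria for a steady game with bounded efforts in several regimes, among them that of small capacity. In all these small-effort results, smallness is used to make the payoffs concave. At the opposite end are models in which a single fisherman does not affect the stock: the variational inequality of Bressan and Staicu~\cite{BSt}, which is a spatial form of Gordon's open-access equilibrium~\cite{Gordon}, and the mean field games of~\cite{KMR,LMN}. To our knowledge, it was not known whether the game with finitely many players and a large capacity always has an equilibrium.

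Our answer involves the \emph{open-access stock} $\bar\fhi$, which solves the obstacle problem with the constraint $\bar\fhi\le c$ (see~\S\ref{s:game}), and the eigenvalue
\begin{equation}\label{e:Lambda}
\Lambda(t):=\min_{\|\zeta\|_{L^2}=1}\int_\Omega c^2|\nabla\zeta|^2-\Big(\frac{|\nabla c|^2}{4}+\frac{c\,\pt c}{2}+c^3\,\partial_\fhi f(t,x,c)\Big)\zeta^2\,dx .
\end{equation}
We prove the following results, for $d\le3$.
\begin{itemize}
\item \emph{Any number of players.} Suppose that open access exploits the whole domain and that $\Lambda(T)<0$. Then there is $N_0$ such that the game has no Nash equilibrium whenever $m\ge2$ and $mV\ge N_0$ (Theorem~\ref{t:all}).
\item \emph{Many players.} For general data, a quadratic form $\QQ$ measures the effect of extra effort on the open-access stock. If $\QQ$ takes a negative value on the open-access fishing ground, there is no equilibrium for large $m$ (Theorem~\ref{t:many}). If $\QQ$ is coercive near the set $\{\bar\fhi=c\}$ and $\fhi_0\le c$, there is exactly one (Theorem~\ref{t:ex}). When $\fhi_0=c$ and the whole domain is exploited, the sign of $\min_t\Lambda(t)$ decides between the two cases (Corollary~\ref{c:dich}).
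\item \emph{Cheap fishing.} In a time-independent habitat, let $c=\eps c_0(x)$, where the level sets of $c_0$ are negligible. If $\eps$ is small and $T$ is large, there is no equilibrium for large $m$ (Theorem~\ref{t:cheap}). So the open-access solution is typically not a limit of Nash equilibria in this regime.
\end{itemize}
For instance, Theorem~\ref{t:all} applies, for every $T>0$, to
\begin{equation}\label{e:example}
\Omega=\,]0,\pi[,\qquad f=1-\fhi,\qquad\fhi_0=1,\qquad b=1,\qquad c=\frac{2+\cos x}{100}.
\end{equation}
These data satisfy the structural hypotheses of~\cite[Theorem 7.1]{CGS}, with $\fhi_0=h$. Hence the restriction to strategies of small mass is essential there, and the admissible mass has to depend on the number of players.

The mechanism is simple. In a depleted stock the density dependence is weak, so a loss of fish spreads over the domain and persists. An extra effort $\nu$ then lowers the stock in proportion to $\int c^2\nu$, while the damage that this does to a later effort $\nu$ is proportional to $\int c\,\nu$. If $c$ is not constant, these two quantities can be given opposite signs, and the payoff is not concave. The second variation is computed by dividing by $\fhi$, as in~\cite{CGS}. For $f=k(x)-\fhi$ and $c=c(x)$, the potential in~\eqref{e:Lambda} is $c^3-|\nabla c|^2/4$. The same expression, with the stock in place of $c$, appears in the work of Lamonaca, Mazari and Nadin~\cite{LMN}, where its pointwise nonnegativity implies uniqueness for a stationary mean field game.

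Lack of concavity alone does not exclude equilibria. The main work is to control \emph{all} candidates, including asymmetric, singular and rapidly oscillating ones. It rests on three points.
\begin{itemize}
\item The first-order conditions force identical players to use the same strategy.
\item The resulting forward--backward system satisfies an inequality for an indefinite energy, uniformly in $m$. It shows that every candidate coincides, near time $T$, with one smooth solution. The pairing of a forward and a backward equation is in the spirit of Lasry and Lions~\cite{LL}, and the last step is the energy method for extinction in finite time~\cite{ADS}.
\item For large $m$, every candidate satisfies the complementarity conditions of the obstacle problem up to $o(1/m)$. This is the accuracy needed to detect gains of order $m^{-2}$.
\end{itemize}
We do not treat borderline cases such as $\min\Lambda=0$, and our existence theorem does not cover a fixed small number of players or an initial stock above $c$.

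The paper is organized as follows. In~\S\ref{s:game} we define the game, and in~\S\ref{s:nec} we derive necessary conditions for equilibrium. Non-existence is proved in~\S\ref{s:all} for any number of players and in~\S\ref{s:many} for many players. In~\S\ref{s:ex} we prove existence and uniqueness. The Appendix contains standard facts on heat potentials and on the obstacle problem.

\subsection*{Notation}
We set $Q:=\,]0,T[\times\Omega$. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. They depend on $\Omega,T,f,\fhi_0,b,c$, and in~\S\S\ref{s:many}--\ref{s:ex} also on $V$, but never on $m$.
\begin{itemize}
\item $\int$ and $\iint$: integrals over $\overline\Omega$ and $\overline Q$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $v_\pm:=\max\{\pm v,0\}$.
\item $H^*$: the dual of $H^1(\Omega)$. We write $L^pX$ for $L^p(]0,T[;X)$.
\item $\VV$: the functions $v\in C^0(\overline Q)\cap L^2H^1$ with $\pt v\in L^2H^*$.
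\item $W$: the functions $v$ with $v,\pt v,\nabla v,\nabla^2v\in L^6(Q)$. Since $6>d+2$, bounded sequences in $W$ have subsequences that converge uniformly together with their spatial gradients.
\item $g:=\fhi f$ and $\beta:=-\fhi\,\partial_\fhi f=f-g'$. A prime on $g$ denotes $\partial_\fhi$, and we omit the arguments $(t,x)$.
\item $\theta:=1/m$ and $N:=mV$.
\end{itemize}
Parabolic equations are understood in the weak sense, with no-flux boundary conditions.

\section{The game with measure-valued strategies}\label{s:game}

The following hypothesis is in force throughout the paper.
\begin{itemize}
\item[({\bf H.1})] The set $\Omega\subset\R^d$, $d\le3$, is open, bounded, connected and smooth. The function $f$ is smooth on $\overline Q\times[0,+\infty[$ and $\partial_\fhi f\le0$. The functions $\fhi_0$ and $c$ are smooth and strictly positive on $\overline\Omega$ and $\overline Q$, with $\pn\fhi_0=0$ and $\pn c\ge0$ on $\partial\Omega$. The function $b$ is continuous and strictly positive on $\overline Q$.
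\end{itemize}
We set $F:=\max f(\cdot,\cdot,0)_+$ and $M:=e^{FT}\max\fhi_0$. Note that $g'\le f\le F$.

\begin{definition}
The set $\A_V$ of \emph{strategies} consists of the nonnegative measures $\mu_t\,dt$ on $\overline Q$ that satisfy~\eqref{e:cap} and, if $d\ge2$, also
\begin{equation}\label{e:morrey}
\mu_t(B_r(x))\le V r^{d-3/2}\qquad\text{for a.e. $t$ and all balls }B_r(x).
\end{equation}
A profile $(\mu_1,\dots,\mu_m)\in(\A_V)^m$ is a \emph{Nash equilibrium} if no player can increase the payoff~\eqref{e:J} by changing only their own strategy.
\end{definition}

For $d=1$ this is the class of~\cite{CGS}, except that we allow mass on $\partial\Omega$. Our theorems and their proofs also apply if such mass is forbidden. For $d\ge2$, condition~\eqref{e:morrey} excludes point masses but allows, for example, surface measures.

The set $\A_V$ is convex and weakly$^*$ compact. It is stable under decreasing a measure and under switching from one strategy to another at a given time. By H\"older's inequality, it contains every function $\nu\ge0$ with $\|\nu\|_{L^\infty L^2}\le\kappa V$. The total effort $\mu$ belongs to $\A_N$.

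Below, $D$ is the Neumann heat kernel and $G\nu$ is the heat potential of $\nu$ (see the Appendix).

\begin{lemma}\label{l:state}
Let $\mu\in\A_N$.
\begin{itemize}
\item[(i)] Let $a\in L^\infty(Q)$, $v_0\in C^0(\overline\Omega)$, and let $\nu$ be a linear combination of strategies. The problem $\pt v-\Delta v+v\mu+av=\nu$, $v(0)=v_0$, has a unique solution in $\VV$. It is nonnegative if $v_0$ and $\nu$ are. If $v_0=0$, then $|v|\le e^{T\|a\|_\infty}G|\nu|$.
\item[(ii)] Problem~\eqref{e:state} has a unique nonnegative solution $\fhi\in\VV$, and $0<\fhi\le M$. The map $\mu\mapsto\fhi$ is continuous from $\A_N$, with the weak$^*$ topology, to $C^0(\overline Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The Gaussian bound~\eqref{e:gauss} gives
\begin{equation}\label{e:kato}
\int D(t,x,y)\,d\mu_s(y)\le CNt^{-3/4}\qquad\text{for }0<t\le T .
\end{equation}
Hence $\mu_s$ is bounded in $H^*$, and Duhamel's formula defines a contraction in $C^0$ on short time intervals. The continuous solution obtained in this way solves the heat equation with a source in $L^2H^*$, so it belongs to $\VV$. The comparison principle follows by testing with $v_-$, because the term containing $\mu$ has the right sign. This proves (i).

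The same argument, applied to a truncation of $g$, gives a unique solution of~\eqref{e:state} with $0\le\fhi\le M$. For $\eps>0$, the function $u=\log(\fhi+\eps)$ satisfies $\pt u-\Delta u\ge-C-\mu$. So it is bounded below independently of $\eps$, and $\fhi>0$. Continuity follows from Lemma~\ref{l:pot} and uniqueness.
\end{proof}

In particular, the payoffs are continuous and best responses exist.

The \emph{open-access stock} $\bar\fhi$ is the solution, given by Lemma~\ref{l:obs}, of
\begin{equation}\label{e:open}
\begin{gathered}
\pt\bar\fhi=\Delta\bar\fhi+g(\bar\fhi)-\bar\eta,\qquad\bar\fhi(0)=\min\{\fhi_0,c(0)\},\\
\bar\fhi\le c,\qquad\bar\eta\ge0,\qquad(c-\bar\fhi)\bar\eta=0 .
\end{gathered}
\end{equation}
It is continuous and strictly positive. Its gradient and the open-access effort $\bar\mu:=\bar\eta/\bar\fhi$ are bounded.

\section{Necessary conditions for equilibrium}\label{s:nec}

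Fix a profile, with stock $\fhi$. Define the adjoint states $p_i\in\VV$ by
\begin{equation}\label{e:adj}
-\pt p_i-\Delta p_i+p_i\mu-g'(\fhi)p_i=\mu_i,\qquad p_i(T)=0,
\end{equation}
and set $p:=\sum_ip_i$ and $\rho_i:=(1-p_i)\fhi$. By comparison, $0\le p_i\le p\le e^{F(T-t)}$.

\begin{lemma}\label{l:var}
Suppose that player $i$ replaces $\mu_i$ by $\mu_i+\nu\in\A_V$, and let $\tilde\fhi$ be the new stock. Then $J_i$ changes by
\begin{equation}\label{e:var}
\delta J_i=\iint\big((1-p_i)\tilde\fhi-c\big)\,d\nu+\iint p_i\big[g(\tilde\fhi)-g(\fhi)-g'(\fhi)(\tilde\fhi-\fhi)\big]dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\tilde\fhi-\fhi$ and let $r$ be the square bracket. Then $\pt\psi-\Delta\psi+\psi\mu-g'(\fhi)\psi=r-\tilde\fhi\nu$ and $\psi(0)=0$. Pairing with~\eqref{e:adj} gives $\iint\psi\,d\mu_i=\iint p_ir-\iint p_i\tilde\fhi\,d\nu$. It remains to note that $\delta J_i=\iint\psi\,d\mu_i+\iint(\tilde\fhi-c)\,d\nu$.
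\end{proof}

On time intervals where $\nabla\fhi$ is bounded, we will also use the relative depletion $w:=1-\tilde\fhi/\fhi$. It satisfies
\begin{equation}\label{e:w}
(1-w)\nu=\pt w-\Delta w-2\nabla\log\fhi\cdot\nabla w+(1-w)\big[f((1-w)\fhi)-f(\fhi)\big].
\end{equation}
The linearization of the right-hand side is
\[
\LL_\fhi w:=\pt w-\Delta w-2\nabla\log\fhi\cdot\nabla w+\beta(\fhi)w .
\]
If $w(0)=0$, an integration by parts gives
\begin{equation}\label{e:B}
\begin{gathered}
\iint c\,w\,\LL_\fhi w=\frac12\int (cw^2)(T)+\int_0^T\B_\fhi(t,w)\,dt,\\
\B_\fhi(t,w):=\int c|\nabla w|^2+w\nabla w\cdot(\nabla c-2c\nabla\log\fhi)+\Big(c\beta(\fhi)-\frac{\pt c}2\Big)w^2 .
\end{gathered}
\end{equation}
The substitution $w=\sqrt c\,\zeta$ turns $\B_c(t,w)$ into the integral in~\eqref{e:Lambda}.

Replace $\nu$ by $\eps\nu$ in~\eqref{e:var} and let $\eps\to0^+$. By Lemma~\ref{l:state}, $\tilde\fhi-\fhi=O(\eps)$. So every best response $\mu_i$ satisfies
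\begin{equation}\label{e:foc}
\iint(\rho_i-c)\,d(\tilde\mu_i-\mu_i)\le0\qquad\text{for all }\tilde\mu_i\in\A_V .
\end{equation}
The same inequality then holds on every time interval. The choice $\tilde\mu_i=\one_{\{\rho_i\ge c\}}\mu_i$ shows that $\rho_i\ge c$ on $\supp\mu_i$. We call a profile \emph{critical} if~\eqref{e:foc} holds for all $i$. Nash equilibria are critical.

\begin{proposition}\label{p:sym}
Every critical profile is symmetric: $\mu_i=\theta\mu$ and $p_i=\theta p$ for all $i$. Set
\[
\eta:=\fhi\mu,\qquad P:=p\fhi,\qquad\rho:=\fhi-\theta P,\qquad\Pi:=\fhi-P .
\]
Then
\begin{equation}\label{e:sys}
\begin{cases}
\pt\fhi=\Delta\fhi+g(\fhi)-\eta,\\
\pt P=-\Delta P+2\dive(p\nabla\fhi)+\beta(\fhi)P-\eta,\qquad P(T)=0 .
\end{cases}
\end{equation}
Moreover, $\fhi\ge\bar\fhi$, and
\begin{equation}\label{e:comp}
\rho\ge c\ \text{ on }\supp\eta,\qquad\int(\rho-c)\,d\eta_t\ge\kappa N\|(\rho-c)_+(t)\|\quad\text{for a.e. }t .
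\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta=p_i-p_j$. Use $\mu_j$ as a competitor for player $i$ and $\mu_i$ as a competitor for player $j$, and add the two inequalities. This gives $\int\fhi\zeta\,d(\mu_{i,t}-\mu_{j,t})\le0$ for a.e.\ $t$. By~\eqref{e:state} and~\eqref{e:adj},
\[
-\frac12\frac d{dt}\int\fhi\zeta^2=-\int\fhi|\nabla\zeta|^2-\frac12\int\fhi\zeta^2d\mu_t+\int\Big(g'-\frac f2\Big)\fhi\zeta^2+\int\fhi\zeta\,d(\mu_{i,t}-\mu_{j,t})\le C\int\fhi\zeta^2 .
\]
Since $\zeta(T)=0$, Gronwall's lemma gives $\zeta=0$. Then $\mu_i=\mu_j$ by~\eqref{e:adj}.

The equation for $P$ follows from the product rule, and we have already seen the first part of~\eqref{e:comp}. For the second part, use the competitor $\kappa V(\rho-c)_+/\|(\rho-c)_+\|$, taken to be zero when the denominator vanishes, and note that $\fhi\ge\rho\ge\min c$ on $\supp\mu$. Finally, $(\bar\fhi-\fhi)_+$ vanishes at $t=0$ and on $\supp\eta$. Testing the equation for $\bar\fhi-\fhi$ with this function shows that it is zero.
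\end{proof}

The next lemma compares two solutions of~\eqref{e:sys}. It requires no bound on $\eta$.

\begin{lemma}\label{l:energy}
Let $0<\theta\le1/2$. Let $(\fhi,p,\eta)$ and $(\fhi^*,p^*,\eta^*)$ solve~\eqref{e:sys} on $[t_0,T]$, with $\fhi,\fhi^*\in[1/L,L]$ and $|p|,|p^*|,|\nabla\fhi^*|\le L$. Set $y:=\rho-\rho^*$ and $z:=\Pi-\Pi^*$. There are $A,\kappa_0>0$, depending only on $L$ and $f$, with the following property. If $\lambda(t):=\lambda_0e^{-2A(T-t)}$ satisfies
\begin{equation}\label{e:lam}
2\theta^2\le\lambda\le\frac34,\qquad(1-\theta p)^2-\lambda(1-p)^2\ge\frac1{36}\qquad\text{on }[t_0,T]\times\Omega,
\end{equation}
then the function $E(t):=e^{A(T-t)}\big(\|y\|^2-\lambda\|z\|^2\big)$ satisfies $E(T)\ge0$ and
\begin{equation}\label{e:energy}
-e^{-A(T-t)}E'\ge\kappa_0\big(\|y\|_{H^1}^2+\lambda\|z\|_{H^1}^2\big)+2(1-\theta)\int y\,d(\eta_t-\eta_t^*).
\end{equation}
\end{lemma}

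\begin{proof}
At time $T$ we have $y=z$, so $E(T)\ge0$. Let $X=\nabla(\fhi-\fhi^*)$ and $Y=\nabla(P-P^*)$. Then $\nabla y=X-\theta Y$ and $\nabla z=X-Y$, and
\begin{equation}\label{e:inv}
(1-\theta)(\fhi-\fhi^*)=y-\theta z,\qquad(1-\theta)(P-P^*)=y-z .
\end{equation}
By~\eqref{e:sys},
\begin{align*}
\pt y&=\dive\big[(1-2\theta p)X+\theta Y+\theta R\big]+S_1-(1-\theta)(\eta-\eta^*),\\
\pt z&=\dive\big[(1-2p)X+Y+R\big]+S_2,
\end{align*}
where $R=-2(p-p^*)\nabla\fhi^*$, $|R|+|S_2|\le C(|y|+|z|)$ and $|S_1|\le C(|y|+\theta|z|)$. Test the first equation with $y$ and the second with $-\lambda z$, and add. The principal part is minus the integral of
\begin{multline*}
(X-\theta Y)\cdot\big[(1-2\theta p)X+\theta Y\big]-\lambda(X-Y)\cdot\big[(1-2p)X+Y\big]\\
=\big[(1-\theta p)^2-\lambda(1-p)^2\big]|X|^2+(\lambda-\theta^2)|Y-pX|^2 .
\end{multline*}
By~\eqref{e:lam}, this expression controls $|X|^2+\lambda|Y|^2$, and therefore $|\nabla y|^2+\lambda|\nabla z|^2$. Since $\theta\le\sqrt\lambda\le1$, the terms containing $R$, $S_1$ and $S_2$ are bounded by
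\[
C\big(|y|+\sqrt\lambda|z|\big)\big(|\nabla y|+\sqrt\lambda|\nabla z|+|y|+\sqrt\lambda|z|\big).
\]
The derivatives of the exponential weights add $A(\|y\|^2+\lambda\|z\|^2)$ to the left-hand side of~\eqref{e:energy}. We conclude by Young's inequality, taking $A$ large.
\end{proof}

\section{Non-existence for any number of players}\label{s:all}

In this section we assume that open access exploits the whole domain.
\begin{itemize}
\item[({\bf H.2})] We have $\pn c=0$ on $\partial\Omega$, $\fhi_0\ge c(0)$, and $\mathsf e:=g(c)-\pt c+\Delta c>0$ on $\overline Q$.
\end{itemize}
Under this hypothesis, $\bar\fhi=c$ and $\bar\eta=\mathsf e$.

\begin{theorem}\label{t:all}
Assume {\rm({\bf H.1})}, {\rm({\bf H.2})} and $\Lambda(T)<0$. There is $N_0$, depending only on $\Omega,T,f,\fhi_0,b,c$, such that the game has no Nash equilibrium if $m\ge2$ and $mV\ge N_0$.
\end{theorem}

For example, let $c=\eps c_0(x)$, where $c_0>0$ is not constant, $\pn c_0=0$ and $\Delta c_0+f(\cdot,\cdot,0)c_0>0$. Then ({\bf H.2}) holds for small $\eps$. A constant $\zeta$ in~\eqref{e:Lambda} gives $\Lambda\le-\kappa\eps^2+C\eps^3<0$. In the setting of~\eqref{e:example}, with $c=\eps(2+\cos x)$, we find $\mathsf e=2\eps-c^2$ and $\Lambda\le11\eps^3-\eps^2/8$. So any $\eps<1/88$ will do.

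We first construct a smooth solution of~\eqref{e:sys} with $\rho=c$ near the final time. We then show that every critical profile ends on this solution, and finally that the solution is not a best response.

\subsection{The terminal solution}

\begin{lemma}\label{l:term}
Assume {\rm({\bf H.2})}. There is $\tau_0>0$ such that, for every $\theta\in\,]0,1/2]$, system~\eqref{e:sys} has a classical solution $(\fhi^*,p^*,\eta^*)$ on $[T-\tau_0,T]$ with $\rho^*=c$. The functions $\fhi^*$ and $P^*$ are bounded in $C^{5/4,5/2}$ uniformly in $\theta$. As $t\to T$, uniformly in $x$ and $\theta$,
\begin{equation}\label{e:asym}
\eta^*=\frac{\mathsf e(T,x)}{1-\theta}+o(1),\qquad P^*=(1+o(1))(T-t)\,\eta^* .
\end{equation}
\end{lemma}

\begin{proof}
Subtract the two equations in~\eqref{e:sys} and substitute $\fhi=c+\theta P$ and $p=P/(c+\theta P)$. We obtain
\[
-(1-\theta)\pt P=\dive\big[(1+\theta-2\theta p)\nabla P-2p\nabla c\big]+\Delta c-\pt c+g(\fhi)-\beta(\fhi)P,
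\]
with $\pn P=0$ and $P(T)=0$. For small $|P|$ this quasilinear equation is uniformly parabolic in reversed time. Its coefficients are smooth, uniformly in $\theta\in[0,1/2]$, and the compatibility condition at $t=T$ holds. Local Schauder theory~\cite[Chapters IV--V]{LSU} gives a solution $P^*$, with an existence time and bounds independent of $\theta$. Define $\eta^*$ by the first equation in~\eqref{e:sys}. At $t=T$ we have $-\pt P^*=\mathsf e/(1-\theta)$ and $\eta^*=\mathsf e-\theta\pt P^*=\mathsf e/(1-\theta)$. This gives~\eqref{e:asym}.
\end{proof}

\subsection{Every critical profile ends on the terminal solution}

\begin{proposition}\label{p:lock}
Assume {\rm({\bf H.2})}. There are $\tau_1>0$ and $N_1$ such that, if $m\ge2$ and $N\ge N_1$, then every critical profile satisfies $(\fhi,p,\eta)=(\fhi^*,p^*,\eta^*)$ on $[T-\tau_1,T]$.
\end{proposition}

\begin{proof}
\step{1}{we apply the energy inequality}
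By Proposition~\ref{p:sym}, $c\le\fhi\le M$. So Lemma~\ref{l:energy} applies, with $L$ independent of $m$ and $V$. Take $\lambda_0=3/4$. Decrease $\tau_0$ so that $p\le4/3$, $\lambda\ge1/2$ and $\eta^*\ge\kappa$ on $[T-\tau_0,T]$. Then $|1-p|\le1-p/2\le1-\theta p$, and~\eqref{e:lam} holds.

Here $y=\rho-c$. By~\eqref{e:comp},
\[
\int y\,d(\eta_t-\eta_t^*)\ge(\kappa N-C)\|y_+\|+\int y_-\eta^* .
\]
For large $N$ we deduce
\begin{equation}\label{e:diss}
-E'\ge\kappa\big(\|y\|_{H^1}^2+\|z\|^2\big)+\kappa N\|y_+\|+2(1-\theta)\int y_-\eta^* .
\end{equation}
In particular, $E$ is nonincreasing and $0\le E\le C$.

\step{2}{we prove that $E$ decays like $(T-t)^{18/5}$}
Since $\fhi\ge c$, we have $\fhi-\fhi^*\ge-\theta P^*$. Set $\omega=(1-\theta)P^*$. At points where $y<0$, formula~\eqref{e:inv} gives $-z\ge y_-/\theta-\omega\ge2y_--\omega$. At these points, therefore,
\[
y^2-\lambda z^2\le y_-^2-\lambda(2y_--\omega)_+^2\le k(\lambda)\,\omega y_-,\qquad k(\lambda):=4\lambda-2\sqrt{\lambda(4\lambda-1)} .
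\]
Indeed, if $2y_-\ge\omega$ the last step is the inequality between arithmetic and geometric means, and otherwise it follows from $k\ge1/2$. We have $k(3/4)=3-\sqrt6<5/9$. Using~\eqref{e:asym} and $y\le M$, and decreasing $\tau_0$ once more, we get
\[
E\le C\|y_+\|+\frac59(1-\theta)(T-t)\int y_-\eta^* .
\]
Together with~\eqref{e:diss}, this yields $E\le\max\{C/N,\frac5{18}(T-t)\}\,(-E')$. Integrating, we find
\begin{equation}\label{e:decay}
E(T-\tau)\le C\tau^{18/5}\qquad\text{for }C/N\le\tau\le\tau_0 .
\end{equation}

\step{3}{we prove that $E$ vanishes before time $T$}
By~\eqref{e:diss}, $-E'\ge\kappa(\|y\|_{H^1}^2+\|y\|_{L^1})$. Since $H^1\subset L^6$ for $d\le3$, interpolation gives
\[
E\le C\|y\|^2\le C\|y\|_{L^1}^{4/5}\|y\|_{H^1}^{6/5}\le C(-E')^{7/5}.
\]
So $(E^{2/7})'\le-\kappa$ as long as $E>0$. Starting from time $T-\tau$, with $\tau$ as in~\eqref{e:decay}, the function $E$ reaches zero within a time $C\tau^{36/35}$. Fix $\tau$ so small that this is at most $\tau_1:=\tau/2$. Then fix $N_1$ so large that~\eqref{e:decay} applies to this $\tau$. We obtain $E=0$ on $[T-\tau_1,T]$, and $y=z=0$ there by~\eqref{e:diss}.
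\end{proof}

\subsection{Proof of Theorem~\ref{t:all}}
Suppose that there is an equilibrium. By Propositions~\ref{p:sym} and~\ref{p:lock}, on $[T-\tau_1,T]$ we have $\rho_1=c$, and $\mu_1=\theta\eta^*/\fhi^*$ is a function with values in $[\kappa/m,C/m]$. If $N_0$ is large, then $\mu_1+\nu\in\A_V$ for every function $\nu$ that is supported in this time interval and satisfies $|\nu|\le\kappa/m$.

Since $\Lambda(T)<0$, there is a smooth function $w_0(x)$ with $\pn w_0=0$ and $\B_c(T,w_0)<0$. The function
\[
q(t):=\B_\fhi(t,w_0)-\frac12\int p_1\,g''(\fhi)\fhi^2w_0^2
\]
is continuous near $T$. We have $\fhi(T)=c(T)$ and $p_1(T)=0$, so $q(T)<0$. Choose a nonzero $\chi\in C_c^\infty(]T-\tau_1,T[)$ supported where $q<0$, and set $w=\chi(t)w_0(x)$.

Define $\nu_\eps$ by~\eqref{e:w}, with $\eps w$ in place of $w$. Then $\nu_\eps=\eps\LL_\fhi w+O(\eps^2)$ uniformly. So $\mu_1+\nu_\eps$ is admissible for small $\eps$, and it produces the stock $(1-\eps w)\fhi$. By~\eqref{e:var} and~\eqref{e:B},
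\[
\delta J_1=-\eps\iint c\,w\,\nu_\eps+\frac{\eps^2}2\iint p_1g''(\fhi)\fhi^2w^2+O(\eps^3)=-\eps^2\int_0^T\chi^2q\,dt+O(\eps^3).
\]
This is positive for small $\eps$, a contradiction.\qed

\begin{remark}
Non-existence does not depend on exact symmetry between the players. The largest gain that some player can obtain by deviating is a continuous function on the compact set $(\A_V)^m$. If there is no equilibrium, its minimum is positive. Hence, for fixed $m$ and $V$, non-existence persists under uniformly small changes of the payoffs. One may give the players slightly different costs $c_i$, or slightly nonlinear cost functions $\Psi_i$ as in~\cite{CGS}.
\end{remark}

\section{Non-existence for many players}\label{s:many}

We now drop ({\bf H.2}), so the open-access fishing ground $\{\bar\mu>0\}$ may have a free boundary. We fix $V>0$ and let $m\to\infty$. For $\nu\in L^2H^*$, let $w_\nu$ solve $\LL_{\bar\fhi}w_\nu=\nu$ with $w_\nu(0)=0$, and set
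\begin{equation}\label{e:Q}
\QQ(\nu):=\iint c\,w_\nu\,\nu=\frac12\int (cw_\nu^2)(T)+\int_0^T\B_{\bar\fhi}(t,w_\nu)\,dt .
\end{equation}
This form is continuous on $L^2H^*$.

\begin{theorem}\label{t:many}
Assume {\rm({\bf H.1})} and fix $V>0$.
\begin{itemize}
\item[(i)] For every $t_0>0$, the stocks of critical profiles converge to $\bar\fhi$ uniformly on $[t_0,T]\times\overline\Omega$ as $m\to\infty$.
\item[(ii)] Suppose that $\QQ(\nu)<0$ for some bounded function $\nu$ that vanishes outside $\{\bar\mu>0\}$. Then the game has no Nash equilibrium for all sufficiently large $m$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider critical profiles along a sequence $m\to\infty$. We omit the index $m$ and set $u:=\fhi-\bar\fhi\ge0$ and $y:=\rho-c$. Then
\begin{equation}\label{e:u}
\pt u-\Delta u=g(\fhi)-g(\bar\fhi)+\bar\eta-\eta .
\end{equation}

\step{1}{we prove (i), with a rate}
We have $u\ge y$ everywhere, and $u=y+\theta P$ on $\{\bar\eta>0\}$. Test~\eqref{e:u} with $u$ and use~\eqref{e:comp}. For large $m$ we get
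\begin{equation}\label{e:ul2}
\frac d{dt}\|u\|^2+\kappa m\|y_+\|\le C\|u\|^2+\frac Cm,\qquad\text{and hence}\qquad\int_0^T\|y_+\|\,dt\le\frac Cm .
\end{equation}
Choose $t_m\in\,]0,m^{-1/2}[$ with $\|y_+(t_m)\|\le Cm^{-1/2}$. At this time we have $\fhi\le\fhi_0+Ct_m$ and $\fhi\le c+y_++C/m$, while $\bar\fhi\ge\min\{\fhi_0,c(0)\}-C\sqrt{t_m}$. So $\|u(t_m)\|\le Cm^{-1/4}$. By~\eqref{e:ul2} and Gronwall's lemma, a bound of the same form holds at all later times.

Since $\pt u-\Delta u\le C$, the smoothing of the heat semigroup gives $u(t)\le C\tau^{-3/4}\|u(t-\tau)\|+C\tau$. Taking $\tau=m^{-1/7}$, we obtain
\begin{equation}\label{e:rate}
0\le u\le Cm^{-1/7}\qquad\text{for }t\ge2m^{-1/7}.
\end{equation}
This proves (i). By~\eqref{e:u}, it also follows that $\mu\to\bar\mu$ weakly$^*$ on $[t_0,T]\times\overline\Omega$.

\step{2}{we show that the effort does not concentrate}
Fix $t_0>0$. From now on, constants may depend on $t_0$. For $t\ge t_0$ and $r^2\le t_0/2$, consider
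\[
I(x):=\int_{t-r^2}^t\int D(t-s,x,x')\,d\eta_s(x')\,ds .
\]
Duhamel's formula for~\eqref{e:u} and the bound~\eqref{e:rate} give $I\le C(m^{-1/7}+r^2)$. On the other hand, \eqref{e:kato} gives $I\le Cmr^{1/2}$. Since $(m^{-1/7})^{7/8}(mr^{1/2})^{1/8}=r^{1/16}$, we conclude that $I\le Cr^{1/16}$. Apply $e^{r^2\Delta}$ to this inequality and use the lower bound in~\eqref{e:gauss} and $\fhi\ge\bar\fhi$. We obtain
\begin{equation}\label{e:nonconc}
\mu\big([t-r^2,t]\times B_r(x)\big)\le Cr^{d+1/16}.
\end{equation}
Now $-\pt p-\Delta p=(1-p)\mu+g'(\fhi)p$ and $p$ is bounded. By Lemma~\ref{l:pot}, the functions $p$ are equicontinuous on $[t_0,T]\times\overline\Omega$. We pass to a subsequence along which $P$ converges uniformly there.

\step{3}{we show that, for $t_1:=2t_0<T$,}
\begin{equation}\label{e:sharp}
m\int_{t_1}^T\!\!\int y\,d\mu_t\,dt\to0,\qquad m\int_{t_1}^T\!\!\int y_-\,\bar\mu\,dx\,dt\to0 .
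\end{equation}
Fix $\eps>0$. There is a smooth function $\pi$ with $\pn\pi=0$ such that $P-\eps\le\pi\le P$ on $[t_0,T]\times\overline\Omega$ for large $m$.

The function $v:=\fhi-c-\theta\pi$ satisfies $y\le v\le y+\theta\eps$ and $\pn v\le0$. For large $m$ it also satisfies $\pt v-\Delta v\le C-\eta$, with $C$ independent of $\eps$. Test with $v_+$, and absorb the resulting term $C\|y_+\|$ by means of~\eqref{e:comp}. This gives
\[
\frac d{dt}\|v_+\|^2+\int y\,d\eta_t\le\frac{C\eps}m .
\]
By~\eqref{e:ul2}, we have $\|v_+\|\le C/m$ at some time in $[t_0,t_1]$. Integrating from that time, we get $m\int_{t_1}^T\int y\,d\eta_t\,dt\le C\eps+C/m$. This proves the first limit.

Next let $v:=\theta\pi-u$. On $\{v>0\}$ we have $0\le u\le C/m$ and $v\le C/m$. On the same set $\fhi<c+\theta P$, that is $y<0$, so $\eta$ vanishes there. Testing the equation for $v$ with $v_+$ therefore gives
\[
\int_{t_0}^T\!\!\int v_+\bar\eta\le C(\eps)\,m^{-2}.
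\]
On $\{\bar\eta>0\}$ we have $-y=\theta P-u\le v+\theta\eps$. The second limit follows.

\step{4}{we construct a profitable deviation}
Let $\nu$ be as in (ii). By truncation and scaling, we may assume that $|\nu|\le\bar\mu$ and that $\nu=0$ for $t\le t_1$, for some $t_1>0$. Let player 1 keep the strategy $\theta\mu$ up to time $t_1$, and use $\theta(\bar\mu+\nu)$ afterwards. This is admissible for large $m$. The change of strategy is $\theta\nu_m$, where
\[
\nu_m:=(\bar\mu+\nu-\mu)\one_{\{t>t_1\}}\to\nu\qquad\text{weakly}^*.
\]
Let $\tilde\fhi$ be the new stock. The function $\psi:=m(\fhi-\tilde\fhi)$ vanishes for $t\le t_1$ and solves
\[
\pt\psi-\Delta\psi+\psi\mu-a_m\psi=\tilde\fhi\,\nu_m,\qquad a_m:=\int_0^1g'\big(\tilde\fhi+s(\fhi-\tilde\fhi)\big)ds .
\]
By~\eqref{e:nonconc} and Lemmas~\ref{l:state} and~\ref{l:pot}, the functions $\psi$ are bounded and equicontinuous. Every uniform limit solves $\pt\psi-\Delta\psi+(\bar\mu-g'(\bar\fhi))\psi=\bar\fhi\nu$, and the solution of this problem is $\bar\fhi w_\nu$. Formula~\eqref{e:var} now reads
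\[
m^2\,\delta J_1=m\iint y\,d\nu_m-\iint(1-\theta p)\psi\,d\nu_m+O(1/m).
\]
Since $0\le\bar\mu+\nu\le2\bar\mu$, the first term has nonnegative lower limit by~\eqref{e:sharp}. The second integral tends to $\iint\bar\fhi w_\nu\nu$. This equals $\QQ(\nu)$, because $\bar\fhi=c$ where $\nu\ne0$. Hence $\liminf m^2\delta J_1\ge-\QQ(\nu)>0$. So no sequence of critical profiles with $m\to\infty$ consists of equilibria.
\end{proof}

The hypothesis in (ii) is typical when fishing is cheap. The next proof also shows that non-existence is not an effect of the final time: the perturbation $\nu$ is supported in a time interval that does not depend on $T$.

\begin{theorem}\label{t:cheap}
Assume {\rm({\bf H.1})}, with $f=f(x,\fhi)$, $f(x,0)>0$ on $\overline\Omega$ and $c=\eps c_0(x)$. Suppose that every level set of $c_0$ has Lebesgue measure zero. There are $T_0,\eps_0>0$ such that, for all $T\ge T_0$, $0<\eps\le\eps_0$ and $V>0$, the game has no Nash equilibrium for all sufficiently large $m$.
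\end{theorem}

\begin{proof}
\step{1}{we identify the limiting fishing ground}
Set $r(x)=f(x,0)$. For small $\eps$, the function $v^\eps=\bar\fhi/\eps$ solves the obstacle problem with obstacle $c_0$, initial datum $c_0$ and reaction term $vf(x,\eps v)$. By Lemma~\ref{l:obs}, the efforts $\bar\mu$ are uniformly bounded. As $\eps\to0$, on compact time intervals in $]0,+\infty[$, we have $v^\eps\to v^0$ uniformly together with gradients, and $\bar\mu\to\mu^0$ weakly$^*$ in $L^\infty$. Here $v^0$ solves the same problem with reaction term $rv$, and $\mu^0$ is its effort.

By comparison, $\min c_0\le v^0\le c_0$. Comparison with time translates shows that $v^0$ is nonincreasing in time. So the translates $(v^0,\mu^0)(t_0+\cdot)$ converge as $t_0\to\infty$, in the same sense, to a pair $(v(x),\mu^\infty(x))$ with
\[
v\mu^\infty=\Delta v+rv,\qquad(c_0-v)\mu^\infty=0 .
\]
In particular $\int v\mu^\infty=\int rv>0$. By our hypothesis, $c_0$ is not constant $\mu^\infty$-almost everywhere. The Cauchy--Schwarz inequality is therefore strict:
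\[
\Big(\int c_0^2\mu^\infty\Big)^2<\int c_0\mu^\infty\int c_0^3\mu^\infty .
\]
Hence there is a constant $k$ such that $\chi:=c_0-k$ satisfies
\begin{equation}\label{e:signs}
\int c_0\chi\mu^\infty<0<\int c_0^2\chi\mu^\infty=\int v^2\chi\mu^\infty .
\end{equation}

\step{2}{we show that $\QQ$ takes a negative value}
Let $w$ solve $\pt w-v^{-2}\dive(v^2\nabla w)=\chi\mu^\infty$ with $w(0)=0$, and set $a:=\int v^2\chi\mu^\infty/\int v^2>0$. The stationary Neumann problem with source $\chi\mu^\infty-a$ has a bounded solution. So the maximum principle gives $w=at+O(1)$. By~\eqref{e:signs}, we can fix $\tau$ so large that
\[
\int_0^\tau\!\!\int c_0\,w\,\chi\mu^\infty=\frac{a\tau^2}2\int c_0\chi\mu^\infty+O(\tau)<0 .
\]
Now take $\nu=\chi\bar\mu\,\one_{[t_0,t_0+\tau]}$. The value $\QQ(\nu)$ is the same for all $T\ge t_0+\tau$. The functions $w_\nu$ are bounded in $W$ on this time interval, and $\beta(\bar\fhi)=O(\eps)$. Hence, as first $\eps\to0$ and then $t_0\to\infty$, the quantity $\QQ(\nu)/\eps$ tends to the negative number above. Fix $t_0$ large and then $\eps_0$ small, set $T_0=t_0+\tau$, and apply Theorem~\ref{t:many}.
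\end{proof}

\section{Existence and uniqueness for many players}\label{s:ex}

We now prove a converse of Theorem~\ref{t:many}, for stocks that start at or below the break-even level.

\begin{theorem}\label{t:ex}
Assume {\rm({\bf H.1})} and $\fhi_0\le c(0)$. Suppose that there are $\gamma>0$ and a neighborhood $U$ of $\{\bar\fhi=c\}$ in $\overline Q$ such that
\begin{equation}\label{e:coer}
\QQ(\nu)\ge\gamma\|w_\nu\|_{L^2(Q)}^2\qquad\text{for all bounded $\nu$ vanishing outside }U .
\end{equation}
Then, for every $V>0$ and all sufficiently large $m$, the game has exactly one Nash equilibrium.
\end{theorem}

\begin{proof}
\step{1}{we construct a critical profile}
We look for a solution of~\eqref{e:sys} with $\rho\le c$ and $(c-\rho)\eta=0$. Since $\rho=(1-\theta)\fhi+\theta\Pi$, this is an obstacle problem for $\fhi$ once $\Pi$ is known. Set
\[
\|v\|_Y:=\|v\|_W+\|v\|_{L^\infty H^2}+\|\pt v\|_{L^\infty L^2}+\|\pt v\|_{L^2H^1}+\|\pt^2v\|_{L^2H^*}.
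\]
Let $\mathcal C_R$ be the set of functions $\Pi$ with $\|\Pi\|_Y\le R$, $\pn\Pi=0$ and $\Pi(0)\le\fhi_0$. It is nonempty, convex, and compact in $C^0(\overline Q)$. For $\Pi\in\mathcal C_R$ and $m\ge m_0(R)$, the obstacle $\psi:=(c-\theta\Pi)/(1-\theta)$ satisfies
\[
\|\psi-c\|_Y\le1,\qquad\psi\ge c/2,\qquad\pn\psi\ge0,\qquad\psi(0)\ge\fhi_0 .
\]
The bounds that follow are independent of $R$.

Let $(\fhi,\eta)$ be given by Lemma~\ref{l:obs}, with obstacle $\psi$ and initial datum $\fhi_0$. Then $\fhi\ge\kappa$, the function $\eta$ is bounded in $L^6(Q)\cap L^\infty L^2$, and $\fhi$ is bounded in $W$. The function $v=\fhi-\psi$ solves $\pt v-\Delta v=H-\eta$ in the weak sense, where
\[
\langle H,\xi\rangle:=\int(g(\fhi)-\pt\psi)\xi-\int\nabla\psi\cdot\nabla\xi .
\]
So $\pt H$ is bounded in $L^2H^*$. Denote by $\delta_s$ the increment in time with step $s$. Since $v\le0$ and $v\eta=0$, we have $\delta_sv\,\delta_s\eta\ge0$. Also, Duhamel's formula and the bound on $\eta$ in $L^\infty L^2$ give $\|v(s)-v(0)\|\le Cs$. The energy estimate for $\delta_sv$ then bounds $\pt\fhi$ in $L^\infty L^2\cap L^2H^1$. By the equation, $\fhi$ is bounded in $L^\infty H^2$.

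Set $\mu=\eta/\fhi$, and let $p$ solve~\eqref{e:adj} with right-hand side $\mu$. Then $p$ is bounded in $W$, and so is $\hat\Pi:=(1-p)\fhi$. By~\eqref{e:sys},
\[
\pt\hat\Pi+\Delta\hat\Pi=2\dive\big((1-p)\nabla\fhi\big)+g(\fhi)-\beta(\fhi)p\fhi,\qquad\hat\Pi(T)=\fhi(T).
\]
The right-hand side is bounded in $L^\infty L^2$, and its time derivative is bounded in $L^2H^*$. The final datum is bounded in $H^2$ and satisfies the Neumann condition. The same increment estimate, run backward in time, bounds $\pt\hat\Pi$ in $L^\infty L^2\cap L^2H^1$. The equation then gives $\|\hat\Pi\|_Y\le C$. Moreover, $\hat\Pi(0)\le\fhi_0$ because $p\ge0$.

Thus, for $R$ large and $m\ge m_0(R)$, the map $\Pi\mapsto\hat\Pi$ sends $\mathcal C_R$ into itself. It is continuous in $C^0(\overline Q)$, by the bounds above and by uniqueness for the problems that define it. Schauder's theorem gives a fixed point. For large $m$ we have $\theta\mu\in\A_V$. The profile $\mu_i=\theta\mu$ is critical, because $\rho\le c$ with equality on $\supp\mu$. As $m\to\infty$, the bound in $W$ shows that $\fhi\to\bar\fhi$ and $\nabla\fhi\to\nabla\bar\fhi$ uniformly on $\overline Q$.

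\step{2}{we show that this profile is an equilibrium}
Let $\tilde\mu_1$ be a best response of player 1, with stock $\tilde\fhi$, and set $\nu=\tilde\mu_1-\mu_1$. We have
\[
(\pt-\Delta+(1-\theta)\mu-a)(\tilde\fhi-\fhi)=\theta\eta-\tilde\fhi\tilde\mu_1,
\]
where $a\le F$ is a difference quotient of $g$. By comparison, $\tilde\fhi-\fhi\le C/m$. On $\supp\tilde\mu_1$, condition~\eqref{e:foc} gives $\tilde\fhi\ge c\ge\rho\ge\fhi-C/m$. Testing with $(\fhi-\tilde\fhi-Ce^{Ft}/m)_+$ then shows that $\fhi-\tilde\fhi\le C/m$ everywhere. So $w=1-\tilde\fhi/\fhi$ tends to zero uniformly. Since $\fhi\ge c$ on $\supp\mu$ and $\tilde\fhi\ge c$ on $\supp\tilde\mu_1$, the measure $\nu$ is supported in a fixed compact subset of the relative interior of $U$ for large $m$.

We have $(\rho-c)\nu=(\rho-c)\tilde\mu_1\le0$ and $p_1\le C/m$. Hence~\eqref{e:var} gives
\begin{equation}\label{e:final}
\delta J_1\le-\iint c\,w\,d\nu+\frac Cm\|w\|^2_{L^2(Q)} .
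\end{equation}
Set $[w]^2:=\|w\|^2_{L^2H^1}+\|w(T)\|^2$, and let $\B(w)$ denote the right-hand side of~\eqref{e:Q} with $w$ in place of $w_\nu$. By~\eqref{e:w},
\[
(1-w)\nu=\LL_{\bar\fhi}w+r,\qquad\|r\|_{L^2(Q)}\le o(1)[w].
\]
Test this identity with $cw/(1-w)$. For the time derivative, use $-w-\log(1-w)=(\frac12+o(1))w^2$. We get
\[
\iint c\,w\,d\nu=\B(w)+o(1)[w]^2 .
\]
The same identity shows that $\bar w:=w_{(1-w)\nu}$ satisfies $[w-\bar w]\le o(1)[w]$.

The measure $(1-w)\nu$ is a limit in $L^2H^*$ of bounded functions vanishing outside $U$: apply the heat semigroup in $x$ for a short time and multiply by a cut-off. So~\eqref{e:coer} gives $\B(\bar w)\ge\gamma\|\bar w\|^2_{L^2(Q)}$. By Young's inequality we also have $\B(\bar w)\ge\kappa[\bar w]^2-C\|\bar w\|_{L^2(Q)}^2$. These two bounds imply $\B(\bar w)\ge\gamma'[\bar w]^2$ for some $\gamma'>0$ independent of $m$. Thus~\eqref{e:final} yields $\delta J_1\le-(\gamma'-o(1))[w]^2\le0$, and $\mu_1$ is itself a best response.

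\step{3}{we prove uniqueness}
Denote the solution of Step 1 by a star, and let $(\fhi,p,\eta)$ come from any critical profile. Apply Lemma~\ref{l:energy} on $[0,T]$ with $\lambda_0=\frac12(1+e^{FT})^{-2}$. Condition~\eqref{e:lam} holds for large $m$. By~\eqref{e:comp} and the bound on $\eta^*$ in $L^\infty L^2$,
\[
\int y\,d(\eta_t-\eta^*_t)=\int(\rho-c)\,d\eta_t+\int(c-\rho^*)\,d\eta_t-\int(\rho-c)\eta^*\ge(\kappa m-C)\|(\rho-c)_+\|\ge0 .
\]
At $t=0$ we have $\fhi=\fhi^*$, so $y=\theta z$ by~\eqref{e:inv}. Hence $E(0)\le0\le E(T)$, and~\eqref{e:energy} forces $y=z=0$. The two profiles coincide.
\end{proof}

\begin{corollary}\label{c:dich}
Assume {\rm({\bf H.1})}, {\rm({\bf H.2})} and $\fhi_0=c(0)$, and fix $V>0$. For all sufficiently large $m$, the game has exactly one Nash equilibrium if $\min_{[0,T]}\Lambda>0$, and none if $\min_{[0,T]}\Lambda<0$.
\end{corollary}

\begin{proof}
Here $\bar\fhi=c$ and $\bar\mu>0$ everywhere. If $\min\Lambda>0$, then~\eqref{e:Q} gives~\eqref{e:coer} with $U=\overline Q$. If $\min\Lambda<0$, choose a smooth $w_0(x)$ with $\pn w_0=0$ such that $\B_c(t,w_0)<0$ on an open time interval. Let $\chi(t)\not\equiv0$ be a cut-off supported in that interval. Then $\nu=\LL_c(\chi w_0)$ satisfies $\QQ(\nu)<0$, and Theorem~\ref{t:many} applies.
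\end{proof}

If $\partial_\fhi f<0$ and $c$ is constant, then $\Lambda>0$ however small $c$ is. So, in the setting of the corollary, severe depletion alone does not destroy the equilibrium. It must be combined with a cost that varies in space or grows in time.

\appendix
\section{Heat potentials and the obstacle problem}

The Neumann heat kernel of a smooth bounded domain satisfies, for $0<t\le2T$,
\begin{equation}\label{e:gauss}
D(t,x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad D(t,x,y)\ge\kappa t^{-d/2}\ \text{ if }|x-y|\le\sqrt t ;
\end{equation}
see~\cite{Davies,GSC}. The heat potential of a measure $\nu$ is $G\nu(t,x):=\iint_{\{s<t\}}D(t-s,x,y)\,d\nu(s,y)$.

\begin{lemma}\label{l:pot}
Let $L,\sigma>0$, and let $\nu_k$ be signed measures on $\overline Q$ with
\[
|\nu_k|\big([t-r^2,t]\times B_r(x)\big)\le Lr^{d+\sigma}\qquad\text{for all }t,\ x\text{ and }r\le1 .
\]
Then the functions $G\nu_k$ are uniformly bounded and equicontinuous. If $\nu_k\to\nu$ weakly$^*$, then $G\nu_k\to G\nu$ uniformly. The same holds for backward potentials.
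\end{lemma}

\begin{proof}
By~\eqref{e:gauss}, the region $\tau/2\le t-s\le\tau$ contributes at most $CL\tau^{\sigma/2}$ to the integral. Summing over dyadic values of $\tau$, we see that the kernel can be replaced by a continuous one, with an error that is small uniformly in $k$. For continuous kernels the claims are immediate.
\end{proof}

Strategies satisfy the hypothesis with $\sigma=1/2$. The bound on $\eta$ in the next lemma is the classical Lewy--Stampacchia inequality. For this bound, and for the time regularity argument used in~\S\ref{s:ex}, compare~\cite{Brezis}.

\begin{lemma}\label{l:obs}
Let $\psi\in W$ be strictly positive with $\pn\psi\ge0$, and let $v_0$ be Lipschitz with $0<v_0\le\psi(0)$ on $\overline\Omega$. The problem
\[
\pt v=\Delta v+g(v)-\eta,\quad v(0)=v_0,\qquad v\le\psi,\quad\eta\ge0,\quad(\psi-v)\eta=0
\]
has a unique solution $v\in\VV$ with $\eta\in L^6(Q)$, and the comparison principle holds. Moreover,
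\[
\eta\le\big(g(\psi)-\pt\psi+\Delta\psi\big)_+,\qquad v\ge e^{-Ct}\min\{\min v_0,\min\psi\},
\]
and $\nabla v$ is bounded. The function $v$ belongs to $W$ away from $t=0$, and up to $t=0$ if $v_0$ is smooth with $\pn v_0=0$.
\end{lemma}

\begin{proof}
Let $H_\eps$ be a nondecreasing Lipschitz function, equal to $0$ on $]-\infty,-\eps]$ and to $1$ on $[0,+\infty[$. Solve the equation with $\eta=(g(\psi)-\pt\psi+\Delta\psi)_+H_\eps(v-\psi)$. Since $\psi$ is a supersolution, $v\le\psi$. Spatially constant subsolutions lying below $\psi-\eps$ give the lower bound. The sources are bounded in $L^6(Q)$, so linear parabolic estimates~\cite{LSU} allow us to let $\eps\to0$ and give the stated regularity. Comparison and uniqueness follow by testing the difference of two solutions with its positive part.
\end{proof}

\end{document}
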